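\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Ba}{\mathcal B}
\newcommand{\e}{\mathbf e}
\newcommand{\p}{\partial}
\newcommand{\nd}{\mathfrak n}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{Smooth magnetic vector fields on bodies\\ with edges and corners}}
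\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every corner domain in $\R^3$, and in particular every polyhedron, carries a divergence-free unit vector field which is tangent to the boundary and $C^\infty$ up to the faces and edges outside finitely many boundary points. At distance $r$ from these points its derivatives of order $k$ are $O(r^{-k})$, and the gradient bound is optimal. This proves the conjectures of Hubert and Sch\"afer for such bodies, and it improves the theorem of Sz\'ekelyhidi and Ziener even when the boundary is smooth. Solutions exist in every homotopy class. They are built in finitely many steps, without a Nash--Moser iteration.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020).} Primary 35F60; Secondary 35Q60, 57R25.

\smallskip
\noindent\textbf{Keywords and phrases.} Micromagnetics, stray-field-free magnetizations, corner domains, h-principle, method of characteristics.

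\section{Introduction}
The state of a ferromagnetic body $U\subset\R^3$ is described by its magnetization $\boldsymbol m:U\to\mathbb S^2$. Without an applied field, its energy consists of an exchange term, an anisotropy term and the energy of the stray field, see \cite{HS}. The stray field vanishes exactly when $\ddiv(\boldsymbol m\mathbf 1_U)=0$ in $\R^3$. For a large body of ideally soft material the first two terms are neglected, and the states of zero energy are the solutions of
\begin{equation}\label{eq:magnetic}
|\boldsymbol m|=1,\quad \ddiv\boldsymbol m=0\quad\text{in }U,\qquad \boldsymbol m\cdot\nu=0\quad\text{on }\p U,
\end{equation}
with $\nu$ the outer normal. As in \cite{SZ}, we call them \emph{magnetic vector fields}.

In the plane, \eqref{eq:magnetic} is an eikonal equation, and its solutions typically jump across curves \cite{vdB}. In space there is more room. Arrott, Heinrich and Aharoni \cite{AHA} used rotational symmetry to find a solution on a circular cylinder which is singular at only two points. This led Hubert and Sch\"afer \cite[p.~163]{HS} to two conjectures, which we paraphrase as one statement.

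\begin{conjecture}\label{conj}
Every body with only finitely many corners admits a solution of \eqref{eq:magnetic} which is continuous and differentiable outside a finite set. Moreover, this set can be placed on the surface of the body.
\end{conjecture}

Sz\'ekelyhidi and Ziener \cite[Theorem 1.3]{SZ} recently proved this for bodies with smooth boundary. Given $0<\delta<1/2$ and one point $p_i$ on each boundary component of nonzero Euler characteristic, they construct a solution which is $C^1$ away from these points and satisfies $|D\boldsymbol m|=O(|x-p_i|^{-1-\delta})$. Their proof yields finitely many further derivatives, and they indicate an extension to Riemannian manifolds with smooth boundary. Bodies with edges or corners are not covered, and we know of no earlier result even for a cube. Divergence-free fields of constant length are also studied in plasma physics, as spherically polarized Alfv\'en waves; see \cite{Mallet,TV} for recent constructions in that setting.

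In Theorem \ref{thm:main} we prove Conjecture \ref{conj} for bodies with edges and corners. We also obtain $C^\infty$ solutions and remove the loss $\delta$.

\subsection{Mathematical preliminaries}
A boundary point of an open subset of $\R^3$ is a \emph{face point} if a local $C^\infty$ diffeomorphism takes the point to $0$ and the set to a half-space. It is an \emph{edge point} if the same holds with a wedge of opening angle in $(0,2\pi)\setminus\{\pi\}$ whose edge passes through $0$. We use the following standard class, see \cite[Section 2]{Dauge} and \cite[Section 3.1]{BDP}.

\begin{definition}
A bounded connected open set $U\subset\R^3$ is a \emph{corner domain} if for every $p\in\p U$ there is a local $C^\infty$ diffeomorphism $\Psi$ with $\Psi(0)=p$ such that $U=\Psi(K)$ near $p$. Here $K\ne\R^3\setminus\{0\}$ is an open cone, all of whose nonzero boundary points are face or edge points. We call $\Psi$ a \emph{conical chart}.
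\end{definition}

Smoothly bounded domains, polyhedra (bounded by a closed polyhedral surface, convex or not), cylinders, lenses and circular cones are corner domains. Cusps are excluded. The \emph{faces} of $U$ are the components of the set of face points. The \emph{corners} are the boundary points which are neither face nor edge points. There are finitely many of each.

Let $\Sigma\subset\overline U$ be a finite set containing the corners. A vector field $X$ on $\overline U\setminus\Sigma$ is \emph{tangent} if $X\cdot\nu=0$ at all face points outside $\Sigma$. A continuous tangent field is automatically parallel to the edges. We write $X\in C^\infty(\overline U\setminus\Sigma)$ if all derivatives of $X$ extend continuously to $\overline U\setminus\Sigma$.

\begin{theorem}\label{thm:main}
Let $U$ be a corner domain and let $\Sigma\subset\p U$ be a finite set containing its corners. Suppose that
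\begin{equation}\label{eq:euler}
\chi(S)=0\quad\text{for every face $S$ with }\overline S\cap\Sigma=\emptyset .
\end{equation}
Then there is a tangent field $X\in C^\infty(\overline U\setminus\Sigma;\R^3)$ with
\begin{equation}\label{eq:solution}
\ddiv X=0,\qquad |X|=1\qquad\text{on }\overline U\setminus\Sigma,
\end{equation}
such that for every $p\in\Sigma$ and $k\geq0$
\begin{equation}\label{eq:rate}
|D^kX(x)|=O(|x-p|^{-k})\quad\text{as }x\to p.
\end{equation}
In particular, $X\in W^{1,s}(U;\R^3)$ for every $s<3$.
\end{theorem}

Condition \eqref{eq:euler} can always be met by adding at most one point per face. On a polyhedron one can take for $\Sigma$ the set of vertices. If $\p U$ is smooth, one can take the points $p_i$ of \cite{SZ}, and the Poincar\'e--Hopf theorem then gives the same indices as there.

We deduce Theorem \ref{thm:main} from an h-principle, in which interior singularities are also allowed.

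\begin{theorem}\label{thm:h}
Let $U$ be a corner domain and let $\Sigma\subset\overline U$ be a finite set containing its corners. Every continuous tangent field $F:\overline U\setminus\Sigma\to\mathbb S^2$ is homotopic, through such fields, to a smooth field $X$ satisfying \eqref{eq:solution} and \eqref{eq:rate}.
\end{theorem}

\begin{remark}
For convex polyhedra these homotopy classes were determined by Robbins and Zyskin \cite{RZ}. By Theorem \ref{thm:h}, each of them contains a magnetization with no stray field and finite exchange energy.
\end{remark}

\begin{remark}
Condition \eqref{eq:euler} is necessary, and in general neither the rate $|x-p|^{-1}$ nor the range $s<3$ can be improved. See Section \ref{sec:sharp}. We make no claim about minimality of the exchange energy.
\end{remark}

\subsection{Overview of the proof}
\subsubsection*{The construction of Sz\'ekelyhidi and Ziener}
The proof in \cite{SZ} is modelled on Nash's embedding theorem \cite{Nash}. It starts from a short field, meaning $|X|\le1$, which is given near each singular point by an explicit oscillating formula. That formula is the source of the loss $\delta$. Corrugations then make the length error small to high order, and a Nash--Moser iteration removes it.

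\subsubsection*{Our construction}
\textbf{Short field.} We use no model at the singular points. Instead we make $F$ homogeneous there and corrugate it on all dyadic scales at once. This respects scaling and works in any cone. Corrugations can be used up to the faces, with the distance to the face as phase. Near the edges we solve \eqref{eq:solution} directly.

\textbf{Exact corrugation.} A corrugation of frequency $\lambda$ leaves a length error which is small only in $C^0$. We cancel it by solving a scalar first-order equation in which the phase plays the role of time. The characteristic system contains no time derivatives of the coefficients, so the solution exists on a region independent of $\lambda$. We cut it off where the field no longer oscillates. The new error is $O(\lambda^{-1})$ in every $C^k$.

\textbf{Exact correction.} Put $H=\e_2\times X$ and $q=X\cdot\curl X$. Let $\zeta$ be a cutoff such that $q\neq0$ on the support of $H\zeta=H\cdot\nabla\zeta$. The main observation is that for every function $w$
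\begin{equation}\label{eq:key}
\Big|X+\curl\Big(w\zeta^4\e_2-w\frac{H(\zeta^4)}{q}X\Big)\Big|^2-|X|^2=\zeta^4\big(2Hw+|\mathcal Lw|^2\big),
\end{equation}
where $\mathcal L$ is a first-order linear operator with smooth coefficients. The cutoff factors out of the full nonlinear expression. A small error supported in $\{\zeta=1\}$ can therefore be removed by a compactly supported potential, at the price of one noncharacteristic Cauchy problem. To use this we must reach $\{q\ne0\}$, or else $\{|X|<1\}$, along curves orthogonal to $X$. A compactness argument shows that this remains possible after each corrugation.

Several ingredients come from earlier work. The corrugation profile is Kuiper's \cite{Kuiper,CDS}, in the form given for this problem in \cite{SZ}. From \cite{SZ} we also take the weighted covering, the logarithmic cutoff, the device of lengthening a field before subtracting its non-solenoidal part, and the fact that corrugations create helicity $q$. The linear part of \eqref{eq:key} uses the same identities as the right inverse in \cite[Lemma 5.2]{SZ}, which goes back to Gromov \cite[Section 2.3.8]{Gromov}. Moving an error to a region where it can be eliminated algebraically is also a known strategy in control theory \cite{CL}.

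Section \ref{sec:prelim} collects the tools. Sections \ref{sec:short}--\ref{sec:corr} carry out the three parts above, and Section \ref{sec:proof} combines them.

\section{Preliminaries}\label{sec:prelim}
Let $U$ and $\Sigma$ be as in Theorem \ref{thm:h}. Put $N=\overline U\setminus\Sigma$ and let $E$ be the set of edge points in $N$. We write $\Ba_r(x)$ for open balls, $\Ba_r=\Ba_r(0)$, and $\e_1,\e_2,\e_3$ for the standard basis. Homotopies run through continuous, nowhere vanishing tangent fields on $N$. They become homotopies of unit fields after normalization.

Fix a positive $\sigma\in C^\infty(\R^3\setminus\Sigma)$ which equals $|x-p|$ near each $p\in\Sigma$ and $1$ outside a compact set. A smooth function or field $u$ is \emph{controlled} if
\[
\sup\sigma^k|D^ku|<\infty\quad\text{for every }k\ge0 .
\]
A potential $B$ is \emph{admissible} if $B/\sigma$ is controlled and $B\times\nu=0$ at face points. In that case $\curl B$ is controlled, divergence-free and, by Stokes' theorem, tangent. So we look for an admissible $B$ on $N$ with $|\curl B|=1$.

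For a vector field $X$ we set
\begin{gather*}
H_X=\e_2\times X=(X_3,0,-X_1),\qquad q_X=X\cdot\curl X,\\
\tau(X)=|q_X|+|X\times\nabla q_X|,\qquad \tau_\sigma(X)=\sigma|q_X|+\sigma^2|X\times\nabla q_X| .
\end{gather*}
Vector fields act on functions as directional derivatives. The product rule gives
\begin{equation}\label{eq:identities}
X\cdot\curl(u\e_2)=H_Xu,\qquad X\cdot\curl(uX)=uq_X .
\end{equation}

By a \emph{tube} we mean a set $E_c=\{x\in\R^3\setminus\Sigma:\dist(x,E)<c\sigma(x)\}$ with $c>0$. It is empty if $E$ is. Let $\Psi$ be a conical chart at $p\in\Sigma$, with $K=\R^3$ if $p\in U$. For small $r$ the maps $x\mapsto(\Psi(rx)-p)/r$ and their inverses are bounded in every $C^k$ on bounded sets. Since $K$ is dilation invariant and $\overline K\cap\mathbb S^2$ is compact, the geometry of $\p U$ is uniform at scale $\sigma$. In particular, for each $c>0$ there is $c'>0$ such that the signed distance $d$ to $\p U$, taken positive in $U$, is smooth and satisfies
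\begin{equation}\label{eq:distance}
|D^kd|\le C_k\sigma^{1-k}\quad\text{on }\Ba_{c'\sigma(x)}(x),\quad\text{for all face points }x\in N\setminus E_c .
\end{equation}

Our local constructions take place in a \emph{model domain} $\Omega=\Ba_5\cap\{\varphi\ge0\}$, where the \emph{phase} $\varphi\in C^\infty(\Ba_5)$ satisfies
\[
0\le\varphi(0)\le5,\qquad|\nabla\varphi|=1,\qquad|\nabla\varphi-\e_1|\le\tfrac1{10}.
\]
The choice $\varphi=x_1+5$ gives the whole ball. Note that
\begin{equation}\label{eq:transversal}
|X-\e_3|\le\tfrac14\quad\Longrightarrow\quad |X\times\nabla\varphi|\ge H_X\varphi\ge\tfrac58,\qquad |H_X|\le\tfrac54 .
\end{equation}
A \emph{chart} is a map $\Phi_i(x)=x_i+\ell_iR_ix$ on $\Ba_5$, with $\ell_i>0$ and $R_i\in SO(3)$. Functions are pulled back by composition, fields by $\widehat X_i=R_i^{-1}X\circ\Phi_i$, and potentials by $\widehat B_i=\ell_i^{-1}R_i^{-1}B\circ\Phi_i$. This commutes with $\curl$. The next lemma is a variant of \cite[Lemma 2.1]{SZ}.

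\begin{lemma}\label{lem:cover}
There is an absolute constant $J\in\mathbb N$ with the following property. Let $c>0$ and let $Z$ be a controlled tangent field with $\inf_N|Z|>0$. Then there is a family of charts $\Phi_i$, $i\in I=I_1\sqcup\dots\sqcup I_J$, locally finite in $\R^3\setminus\Sigma$, such that, with constants independent of $i$:
\begin{enumerate}
\item The balls $\Phi_i(\Ba_1)$ cover $N\setminus E_c$, and $\sigma\simeq\ell_i$ on $\Phi_i(\Ba_5)$. For each $j$, the balls $\Phi_i(\Ba_5)$ with $i\in I_j$ are disjoint.
\item The sets $\Omega_i=\Phi_i^{-1}(N)$ are model domains whose phases are bounded in every $C^k$.
\item We have $|\widehat Z_i-m_i\e_3|\le m_i/20$ on $\Omega_i$, where $m_i=|Z(x_i)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma$ is Lipschitz, for small $\ell>0$ it varies by a factor of at most $2$ on every ball $\Ba_{100\ell\sigma(y)}(y)$. Choose a maximal family of points $y_i\in N\setminus E_c$ for which the balls $\Ba_{r_i/3}(y_i)$, $r_i=\ell\sigma(y_i)$, are disjoint. Then the balls $\Ba_{r_i}(y_i)$ cover $N\setminus E_c$.

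If $\dist(y_i,\p U)\ge5r_i$, put $x_i=y_i$ and $\ell_i=r_i$. Otherwise let $x_i$ be a nearest boundary point and put $\ell_i=6r_i$. For small $\ell$ this is a face point outside $E_{c/2}$. In both cases $\Ba_{r_i}(y_i)\subset\Ba_{\ell_i}(x_i)$ and $\Ba_{5\ell_i}(x_i)\subset\Ba_{35r_i}(y_i)$. By comparing volumes, each of the latter balls meets fewer than $J$ others, with $J$ absolute. A greedy colouring gives (i).

Choose $R_i$ with $R_i\e_3=Z(x_i)/m_i$. If $x_i\in\p U$ we also require $R_i\e_1=-\nu(x_i)$, which is possible since $Z$ is tangent, and use the phase $\ell_i^{-1}d\circ\Phi_i$. For small $\ell$, (ii) follows from \eqref{eq:distance}, and (iii) from the bound on $\sigma|DZ|$.
\end{proof}

Fix $\beta\in C_c^\infty(\Ba_2;[0,\pi/2])$ with $\beta=\pi/2$ on $\Ba_1$. Given such a family, the functions $\beta_j=\sum_{i\in I_j}\beta\circ\Phi_i^{-1}$ are controlled and
\begin{equation}\label{eq:product}
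\prod_{j=1}^J\cos\beta_j=0\quad\text{on }N\setminus E_c .
\end{equation}
Suppose that for each $i\in I_j$ we have a potential on $\Omega_i$ which vanishes outside $\Ba_{9/2}$ and on the zero set of the phase, with $C^k$ bounds independent of $i$. Then these potentials, extended by zero, form an admissible potential on $N$.

Next we recall the corrugation, compare \cite[Lemma 4.3, Step 1]{SZ}. The mean of $\cos(\alpha\sin\vartheta)$ over a period is an analytic function of $\alpha^2$ with expansion $1-\alpha^2/4+\dots$. Hence there is a smooth function $\alpha(s)=\sqrt2s+O(s^3)$ for which this mean equals $(1+s^2)^{-1/2}$. Fix $0<\gamma\le1/120$ such that $s\le\alpha(s)\le2s$ on $[0,2\gamma]$.

\begin{lemma}\label{lem:block}
Let $Z$ and $\mu$ be smooth on a model domain. Suppose that $|Z-m\e_3|\le m/4$ and $0\le\mu\le\gamma m$ for a constant $m>0$. Put
\begin{gather*}
\xi=\nabla\varphi,\qquad b=|Z\times\xi|,\qquad n=b^{-1}(Z-(Z\cdot\xi)\xi),\qquad a=\alpha(\mu/b),\\
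Y(x,\vartheta)=(Z\cdot\xi)\xi+\sqrt{b^2+\mu^2}\,\big(\cos(a\sin\vartheta)\,n+\sin(a\sin\vartheta)\,\xi\times n\big),\\
P(x,\vartheta)=-\xi\times\int_0^\vartheta(Y-Z)\,d\vartheta',\qquad \widetilde B_\lambda(x)=\lambda^{-1}P(x,\lambda\varphi(x)).
\end{gather*}
Then $Y$ and $P$ are smooth and $2\pi$-periodic in $\vartheta$, and $\widetilde B_\lambda=0$ where $\mu=0$ or $\varphi=0$. Moreover,
\begin{equation}\label{eq:block}
Z+\curl\widetilde B_\lambda=(Y+\lambda^{-1}\curl_xP)(x,\lambda\varphi),\qquad |Y|^2=|Z|^2+\mu^2,\qquad|Y-Z|\le3\mu .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:transversal} we have $b\ge m/2$, so $a$ is defined. By the choice of $a$, the field $Y-Z$ has mean zero. It is orthogonal to $\xi$, so $\xi\times\p_\vartheta P=Y-Z$, which gives the first identity. Also $|Y-Z|\le(\sqrt{b^2+\mu^2}-b)+ba\le3\mu$. The other claims are immediate.
\end{proof}

The following lemma provides the Cauchy problems used in Sections \ref{sec:pert} and \ref{sec:corr}. On a model domain we use the coordinates $t=\varphi(x)$ and $y=(x_2,x_3)$. The map $x\mapsto(t,y)$ differs from the identity by a map with Lipschitz constant at most $1/10$.

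\begin{lemma}\label{lem:cauchy}
Let $\Omega$ be a model domain with $\|\varphi\|_{C^k}\le M_k$ for all $k$. Consider the following smooth data on $\Omega$: a field $X$ with $|X-\e_3|\le1/4$, a function $f$ supported in $\Ba_2$, and the coefficients of an $\R^3$-valued first-order linear operator $\mathcal L$. Suppose that their derivatives $D_y^k$ are bounded by $M_k$ for all $k\ge0$. Then for $0<\eps\le\eps_0$ the problem
\begin{equation}\label{eq:cauchy}
2H_Xw+|\mathcal Lw|^2=\eps f\quad\text{in }\Omega\cap\Ba_4,\qquad w=0\quad\text{on }\{\varphi=0\},
\end{equation}
has a smooth solution with the following properties.
\begin{enumerate}
\item For each $(t,y)\in\supp w$ there is $(t',y')\in\supp f$ with $|y-y'|\le3(t-t')$.
\item Let $\Lambda\ge1$. At any point where the derivatives $\p_t^jD_y^k$ of the data are bounded by $M_{j+k}\Lambda^j$ for all $j,k$, we have $|w|+|D^{k+1}w|\le C_k\eps\Lambda^k$ for all $k\ge0$.
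\end{enumerate}
The constants $\eps_0>0$ and $C_k$ depend only on the sequence $(M_k)$.
\end{lemma}

\begin{proof}
Put $w=\eps u$ and divide by $2\eps H_X\varphi$. By \eqref{eq:transversal} we obtain
\begin{equation}\label{eq:scaled}
\p_tu+b\cdot\nabla_yu+\eps Q(u,\p_tu,\nabla_yu)=\widetilde f,\qquad |b|\le2,
\end{equation}
where $Q$ is a quadratic form with coefficients depending on $(t,y)$. Multiply $b$ and $Q$ by a fixed cutoff in $C_c^\infty(\Ba_5;[0,1])$ which equals $1$ on $\Ba_4$. Then \eqref{eq:scaled} is an equation on $[0,10]\times\R^2$, and all $y$-derivatives of its coefficients are bounded.

Write $\pi$ for the variable $\nabla_yu$. Given $R$, for $|u|+|\pi|\le R$ and small $|\eps|$ the implicit function theorem solves \eqref{eq:scaled} in the form $\p_tu=G(t,y,u,\pi,\eps)$. Here $G=\widetilde f-b\cdot\pi$ at $\eps=0$, and all derivatives of $G$ in $(y,u,\pi,\eps)$ are bounded. The characteristic system is
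\[
\dot y=-G_\pi,\qquad\dot u=G-\pi\cdot G_\pi,\qquad\dot\pi=G_y+\pi G_u,\qquad (y,u,\pi)(0)=(y_0,0,0).
\]
It contains no $t$-derivative of $G$.

For $\eps=0$, the map $y_0\mapsto y(t)$ is the flow of $b$, so it is a diffeomorphism of $\R^2$ which is uniformly bi-Lipschitz. The equations for $u$ and $\pi$ are then linear, so $|u|+|\pi|\le R-1$ on $[0,10]$ for some $R$ depending only on $(M_k)$. Fix this $R$. By Gronwall's inequality, for small $\eps$ the characteristics exist on $[0,10]$, stay in $\{|u|+|\pi|<R\}$, and have bounded derivatives of all orders in $(y_0,\eps)$. Thus $y_0\mapsto y(t)$ changes by $O(\eps)$ in $C^1$ and remains a uniformly bi-Lipschitz diffeomorphism for $\eps\le\eps_0$. The method of characteristics \cite[Section 3.2]{Evans} now gives a smooth solution on $[0,10]\times\R^2$ with $|D_y^ku|+|D_y^k\p_tu|\le C_k$.

For (i), write $Q$ along this solution as a linear form in $(u,Du)$ with bounded smooth coefficients. After decreasing $\eps_0$ we find that $\p_tu+b'\cdot\nabla_yu+c'u=f'$, with $|b'|\le3$ and $\supp f'=\supp f$. Integrating along the curves $\dot y=b'$ proves (i).

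At a point as in (ii) we have $|\p_t^jD^k_{y,u,\pi}G|\le C_{j,k}\Lambda^j$. Differentiating $\p_tu=G$ gives $|\p_t^{j+1}D_y^ku|\le C_{j,k}\Lambda^j$ by induction on $j$. This proves (ii).
\end{proof}

Finally, we define the quantity which measures nondegeneracy.

\begin{definition}\label{def:disc}
Let $\mathcal X$ be the set of smooth fields on $\Ba_5$ with $|X-\e_3|\le1/4$. For $X\in\mathcal X$ put $G_X=-(X_1,X_2)/X_3$, so that $|G_X|\le1/3$. For $v$ in the closed unit disc $\mathbb D\subset\R^2$, solve
\[
z'(s)=v\cdot G_X(sv,z(s)),\qquad z(0)=0,
\]
and set $z_X(v)=z(1)$. Let $S_X$ be the graph of $z_X$ over $\mathbb D$, and put
\[
\nd(X)=\max_{S_X}\big(\big|1-|X|^2\big|+|q_X|\big).
\]
\end{definition}

Thus $S_X$ is a smooth disc, swept out by the curves orthogonal to $X$ which start at $0$ and project to rays. Gronwall's inequality gives
\begin{equation}\label{eq:ncont}
|\nd(X)-\nd(X')|\le C\|X-X'\|_{C^1},
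\end{equation}
where $C$ depends only on the $C^2$ norms of $X$ and $X'$.

\section{Global Short Field}\label{sec:short}
In this section we pass from $F$ to a divergence-free field which has almost unit length everywhere and unit length near the edges.

\begin{proposition}\label{prop:short}
Let $F:N\to\mathbb S^2$ be continuous and tangent, and let $0<\eta<1/2$. There are an admissible potential $B_0$, a controlled function $\rho_0$ and a tube $E_c$ such that $X_0=\curl B_0$ satisfies:
\begin{enumerate}
\item $|X_0|^2+\rho_0^2=1$ and $0\le\rho_0\le\eta$ on $N$, and $\rho_0=0$ on $N\cap E_c$.
\item $\inf_N(\rho_0+\tau_\sigma(X_0))>0$.
\item $X_0$ is homotopic to $F$.
\end{enumerate}
\end{proposition}

We need three lemmas.

\begin{lemma}\label{lem:formal}
The field $F$ is homotopic to a controlled tangent unit field.
\end{lemma}

\begin{proof}
Near $x\in N$ choose coordinates in which $U$ is the whole space, a half-space or a wedge. The field which is constant in these coordinates and equals $F(x)$ at $x$ is tangent. A fine partition of unity therefore gives a smooth tangent field $F_1$ with $|F_1-F|<1$. It is homotopic to $F$ by linear interpolation.

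Now express $F_1$ in a conical chart at $p\in\Sigma$. For small $r_0$, choose a smooth positive nondecreasing function $m(r)$ which is constant near $0$ and equals $r$ for $r\ge r_0$. The fields
\[
x\mapsto F_1\big((1-s)x+s\,m(|x|)x/|x|\big),\qquad0\le s\le1,
\]
are tangent, because the tangent planes of $\p K$ are constant along rays. For $s=1$ the field is homogeneous of degree zero near $0$. Hence its image under the chart is controlled and bounded away from zero. We do this at each $p\in\Sigma$ and normalize.
\end{proof}

From now on $F$ is assumed to be controlled.

\begin{lemma}\label{lem:edge}
On a sufficiently thin tube there are a function $\theta\simeq\dist(\cdot,E)/\sigma$, with $\theta^2$ controlled, and an admissible potential $B_e$, such that $X_e=\curl B_e$ satisfies
\[
|X_e|=1,\qquad\tau_\sigma(X_e)\ge1,\qquad X_e\cdot F\ge0\ \text{ at points of }N.
\]
Moreover, off $E$ the field $\Xi=\theta^{-1}\nabla\theta\times B_e$ satisfies $|\Xi-\frac12X_e|\le\frac14$.
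\end{lemma}

\begin{proof}
We shrink the tube finitely many times without further mention.

\textbf{Step 1: Adapted defining functions.} Along each component of $E$ two smooth sheets of $\p U$ meet transversally. The orientation of $E$ given by $F$ lets us label them consistently as first and second. For each sheet take local defining functions whose gradients point along $-\nu$. Near $\Sigma$, take them homogeneous of degree one in the conical chart. Patching them gives functions $f_1,f_2$ on a tube such that $f_k$ vanishes on the $k$-th sheet, $f_k/\sigma$ is controlled, and
\begin{equation}\label{eq:defining}
|\nabla f_1\times\nabla f_2|\simeq1,\qquad|f_1|+|f_2|\simeq\dist(\cdot,E).
\end{equation}
After changing the sign of $f_1$ near some components, $\nabla f_1\times\nabla f_2$ is a positive multiple of $F$ on $E$.

We will solve two first-order Cauchy problems with zero data on $\{f_1=0\}$. After rescaling by $\sigma(x)$ about $x\in E$, they are noncharacteristic and have bounded data in every $C^k$, uniformly in $x$. The method of characteristics then gives solutions with uniform bounds on balls of radius comparable to $\sigma(x)$. By uniqueness these patch to a solution on a tube, whose quotient by $\sigma$ is controlled.

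The first problem is $|\nabla u\times\nabla f_2|^2=1$, with $u=0$ and $\nabla u=\nabla f_1/|\nabla f_1\times\nabla f_2|$ on $\{f_1=0\}$. The derivative of the left side with respect to $\nabla u$, in the direction $\nabla f_1$, is $2|\nabla f_1\times\nabla f_2|$ there, so the problem is noncharacteristic. Replacing $f_1$ by $u$ preserves the properties above. Hence we may assume that
\[
T=\nabla f_1\times\nabla f_2\quad\text{has unit length, and }T=F\text{ on }E.
\]
Put $\theta=(f_1^2+f_2^2)^{1/2}/\sigma$.

\textbf{Step 2: The potential.} For a constant $C_*$ to be chosen, let
\[
g=C_*\sigma^{-2}f_1f_2^2,\qquad W=T+\curl(gT).
\]
Then $W=T+O(\theta^2)$. By \eqref{eq:identities} we have $|W|^2=1+2gq_T+|\curl(gT)|^2=1+O(\theta^3)$. The second problem is
\[
|W+\nabla v\times\nabla f_2|^2=1,\qquad v=0\text{ on }\{f_1=0\},
\]
where we take the branch with $\nabla v=0$ on $E$. It is noncharacteristic near $E$, since $W=T$ on $E$. Define
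\[
B_e=\tfrac12(f_1\nabla f_2-f_2\nabla f_1)+gT+v\nabla f_2 .
\]
Then $X_e=W+\nabla v\times\nabla f_2$ has unit length and equals $F$ on $E$. In particular $X_e\cdot F\ge0$ in a thin tube. On the $k$-th sheet $B_e$ is a multiple of $\nabla f_k$, so it is admissible.

With $H=\nabla f_2\times(X_e+W)$, the equation for $v$ reads $Hv=1-|W|^2$. We have $Hf_2=0$ and $Hf_1=2+O(\theta)$. Integrating from $\{f_1=0\}$ gives $v=O(\sigma\theta^4)$. Consequently
\[
\Xi=\Big(\frac{f_1\nabla f_1+f_2\nabla f_2}{f_1^2+f_2^2}-\frac{\nabla\sigma}\sigma\Big)\times B_e=\tfrac12T+O(\theta)=\tfrac12X_e+O(\theta).
\]

\textbf{Step 3: Helicity.} The field $X_e-T-\nabla g\times T$ vanishes to third order on $E$. Modulo smooth functions vanishing to second order on $E$, and using $Tf_1=Tf_2=0$, we get
\begin{align*}
q_{X_e}-q_T&\equiv T\cdot\curl(\nabla g\times T)\equiv D^2g(T,T)-\Delta g\\
&\equiv-C_*\sigma^{-2}\big(2|\nabla f_2|^2f_1+4(\nabla f_1\cdot\nabla f_2)f_2\big).
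\end{align*}
Differentiate in the direction $\nabla f_2\times T$, which sends $f_1$ to $1$ and $f_2$ to $0$. This yields
\[
\sigma^2|X_e\times\nabla q_{X_e}|\ge2C_*|\nabla f_2|-\sigma^2|\nabla q_T|\quad\text{on }E.
\]
Fix $C_*$ so large that the right side is at least $2$. Since $X_e$ is controlled, $\tau_\sigma(X_e)\ge1$ on a thin tube.
\end{proof}

The next lemma adapts the argument of \cite[Lemma 3.7]{SZ} so that it applies up to the faces and on all scales. The field $Z$ need not be divergence-free.

\begin{lemma}\label{lem:grow}
Let $Z$ be a controlled tangent field with $m=\inf_N|Z|>0$. Let $\mu\ge0$ be controlled and vanish on a tube, and let $\eps>0$. There is an admissible $B$ with $\supp B\subset\supp\mu$ such that $Z+\curl B$ is homotopic to $Z$ and
\[
\big||Z+\curl B|^2-|Z|^2-\mu^2\big|\le\eps .
\]
\end{lemma}

\begin{proof}
Suppose first that $\mu\le\gamma m/J$. Apply Lemma \ref{lem:cover} to $Z$ and the tube, and put $\mu_j=\mu\sin\beta_j\prod_{k<j}\cos\beta_k$. By \eqref{eq:product} we have $\sum_j\mu_j^2=\mu^2$.

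For $j=1,\dots,J$ in turn, apply Lemma \ref{lem:block} to the current field in all charts $i\in I_j$, with amplitude $\mu_j$ and a common frequency $\lambda_j$. The current field is controlled, so the $O(\lambda_j^{-1})$ term in \eqref{eq:block} is uniform in $i$. For large $\lambda_j$ the field changes by at most $m/(20J)$, and its squared length increases by $\mu_j^2$ up to an error $\eps/J$. The total change is at most $m/20$. Hence Lemma \ref{lem:block} remains applicable throughout, and linear interpolation gives the homotopy.

In general we may assume $\eps\le m^2/2$. Choose $M\in\mathbb N$ with $\mu/\sqrt M\le\gamma m/(2J)$, and apply the special case $M$ times with $\mu/\sqrt M$ and $\eps/M$. This is possible because the length stays above $m/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:short}]
Let $\eps=\eta^2/100$.

\textbf{Step 1: Cutting off the edge field.} We use a logarithmic cutoff, as in the proof of \cite[Proposition 3.1]{SZ}. Let $\psi:\R\to[0,1]$ be smooth and nondecreasing, equal to $0$ for $s\le0$, to $e^{-1/s}$ for small $s>0$, and to $1$ for $s\ge1$. If Lemma \ref{lem:edge} holds on $E_{c_1}$, choose $\theta_0>0$ with $\{\theta\le\theta_0\}\subset E_{c_1/2}$. Put
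\[
L=2\|\psi'\|_\infty/\eps,\qquad s=1+L^{-1}\log(\theta/\theta_0),\qquad a=1-\psi(s),\qquad b=\psi'(s)/L\in[0,\eps/2].
\]
The potential $aB_e$, extended by zero, is admissible. Its curl is
\[
V=aX_e-b\,\Xi .
\]
If $E=\emptyset$ we simply have $V=0$. Lemma \ref{lem:edge} gives
\begin{equation}\label{eq:V}
|V|\le|a-b/2|+b/4\le\max\{a,\eps\},\qquad V\cdot F\ge-\eps/2 .
\end{equation}

We claim that $\rho=(1-|V|^2)^{1/2}$ is controlled. It vanishes on $\{s\le0\}$, which contains a tube. For any $s_0>0$, it is bounded below outside $\{s<s_0\}$ by \eqref{eq:V}. For small $s>0$ we have
\[
\rho^2=s^{-2}e^{-1/s}\Big[s^2(1+a)+L^{-1}\big(2aX_e\cdot\Xi-b|\Xi|^2\big)\Big].
\]
Since $X_e\cdot\Xi\ge1/4$, the bracket is controlled and at least $1/(4L)$ for small $|s|$. The function $s^{-1}e^{-1/(2s)}$ extends smoothly by zero, and the claim follows.

For small $s_0$ we have $\tau_\sigma(V)\ge1/2$ on $\{s<s_0\}$, because $\psi$ is flat at $0$. Therefore
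\begin{equation}\label{eq:Vnondeg}
\inf_N(\rho+\tau_\sigma(V))>0 .
\end{equation}

\textbf{Step 2: Filling.} Let $\psi_1:\R\to[0,1]$ be smooth, equal to $0$ below $\eta^2/3$ and to $1$ above $\eta^2/2$. The function $\mu=\psi_1(\rho^2)(\rho^2-\eta^2/4)^{1/2}$, extended by zero, is controlled, and
\begin{equation}\label{eq:mu}
\eta^2/4\le\rho^2-\mu^2\le\eta^2/2\quad\text{on }\{\rho^2\ge\eta^2/4\}.
\end{equation}
The field $Z=V+\eps F$ satisfies $Z\cdot F\ge\eps/2$. Thus it is bounded away from zero and homotopic to $F$. Let $B$ be given by Lemma \ref{lem:grow}, and put $B_0=aB_e+B$. Then $X_0=Z+\curl B-\eps F$, so
\[
\big||X_0|^2-|V|^2-\mu^2\big|\le7\eps\le\eta^2/8 .
\]
By \eqref{eq:mu}, we have $\eta^2/8\le1-|X_0|^2\le\eta^2$ on $\{\rho^2\ge\eta^2/4\}$. On $\{\rho^2<\eta^2/3\}$ we have $X_0=V$. Hence $\rho_0=(1-|X_0|^2)^{1/2}$ is controlled and satisfies (i), and (ii) follows from \eqref{eq:Vnondeg}. Finally $|X_0|>\eps$, so $X_0$ is homotopic to $X_0+\eps F=Z+\curl B$. This proves (iii).
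\end{proof}

\section{Local Perturbations}\label{sec:pert}
We now modify the corrugation so that its length error is small in every $C^k$ and lies away from both the oscillations and the boundary. For a model domain $\Omega$ put
\[
\Gamma(\Omega)=\{x:3\le|x|\le4,\ \Ba_{1/10}(x)\subset\Omega\}.
\]

\begin{proposition}\label{prop:pert}
Let $X$ and $\mu$ be smooth on a model domain $\Omega$, with
\[
|X-\e_3|\le\tfrac15,\qquad0\le\mu\le\gamma,\qquad\supp\mu\subset\Ba_2 .
\]
For $\lambda\ge\lambda_0$ there is a potential $B_\lambda$, supported in $\Ba_4$ and vanishing on $\{\varphi=0\}$, with $\|B_\lambda\|_{C^k}\le C_k\lambda^k$, such that $X_\lambda=X+\curl B_\lambda$ satisfies:
\begin{enumerate}
\item $|X_\lambda|^2=|X|^2+\mu^2+h_\lambda$, where $\supp h_\lambda\subset\Gamma(\Omega)$ and $\|h_\lambda\|_{C^k}\le C_k/\lambda$.
\item $|X_\lambda-X|\le3\mu+C/\lambda$ on $\Omega$, and $\|X_\lambda-X\|_{C^k(\Omega\setminus\Ba_2)}\le C_k/\lambda$.
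\item $\tau(X_\lambda)\ge\lambda\mu/16-C$ on $\Omega$.
\end{enumerate}
Here $k\ge0$ is arbitrary. The constants $\lambda_0$, $C$ and $C_k$ depend only on bounds for the derivatives of $X$, $\mu$ and $\varphi$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Moving the error.} Apply Lemma \ref{lem:block} with $Z=X$ and $m=1$, and put $\widetilde X=X+\curl\widetilde B_\lambda$. For large $\lambda$ we have $|\widetilde X-\e_3|\le1/4$. Moreover,
\[
|\widetilde X|^2=|X|^2+\mu^2-\lambda^{-1}f,\qquad f=-\big(2Y\cdot\curl_xP+\lambda^{-1}|\curl_xP|^2\big)(x,\lambda t),
\]
and $\supp f\subset\supp\mu$. Fix $\zeta\in C_c^\infty(\Ba_4)$ with $\zeta=1$ on $\Ba_3$. For any function $w$,
\[
\curl(\zeta^2w\e_2)=\zeta\mathcal Lw,\qquad\mathcal Lw=(\zeta\nabla w+2w\nabla\zeta)\times\e_2 .
\]
By \eqref{eq:identities},
\begin{equation}\label{eq:pertidentity}
|\widetilde X+\curl(\zeta^2w\e_2)|^2=|\widetilde X|^2+\zeta^2\big(2H_{\widetilde X}w+|\mathcal Lw|^2\big)+2wH_{\widetilde X}(\zeta^2).
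\end{equation}
The derivatives $\p_t^jD_y^k$ of $\widetilde X$ and $f$ are bounded by $C_{j+k}\lambda^j$. In particular, their $y$-derivatives are bounded independently of $\lambda$. For large $\lambda$ we can therefore take the solution $w$ of Lemma \ref{lem:cauchy} for the field $\widetilde X$ and $\eps=1/\lambda$. Set
\[
B_\lambda=\widetilde B_\lambda+\zeta^2w\e_2 .
\]
Since $\zeta=1$ on $\supp f$, formula \eqref{eq:pertidentity} gives the identity in (i) with $h_\lambda=2wH_X(\zeta^2)$.

\textbf{Step 2: Estimates.} We can use Lemma \ref{lem:cauchy}(ii) with $\Lambda=\lambda$ everywhere. Outside $\Ba_2$ we can use it with $\Lambda=1$, because there $\widetilde X=X$ and $f=0$. Thus
\begin{equation}\label{eq:w}
|w|+|D^{k+1}w|\le C_k\lambda^{k-1}\ \text{ on }\Omega\cap\Ba_4,\qquad|D^kw|\le C_k\lambda^{-1}\ \text{ on }\Omega\cap\Ba_4\setminus\Ba_2 .
\end{equation}
Together with \eqref{eq:block}, this gives (ii) and the bounds on $B_\lambda$ and $h_\lambda$.

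Let $x\in\supp h_\lambda$ have coordinates $(t,y)$. Then $3\le|x|\le4$. Lemma \ref{lem:cauchy}(i) gives a point of $\Omega\cap\Ba_2$ with coordinates $(t',y')$ such that
\[
\tfrac9{10}\le|(t,y)-(t',y')|\le4(t-t')\le4t .
\]
So $\varphi(x)>1/10$, and $x\in\Gamma(\Omega)$.

\textbf{Step 3: Helicity.} This is the leading-order computation of \cite[Lemma 4.5]{SZ}. By \eqref{eq:w}, the derivatives of order $k$ of $X_\lambda-Y(x,\lambda\varphi)$ are $O(\lambda^{k-1})$. With $r^2=b^2+\mu^2$ we have $Y\cdot(\xi\times\p_\vartheta Y)=-r^2a\cos\vartheta$ and $|Y\times\xi|=r$. Hence, at $\vartheta=\lambda\varphi$,
\[
q_{X_\lambda}=-\lambda r^2a\cos\vartheta+O(1),\qquad\lambda^{-1}|X_\lambda\times\nabla q_{X_\lambda}|=\lambda r^3a|\sin\vartheta|+O(1).
\]
Since $r\ge1/2$ and $a\ge\mu/2$, this proves (iii).
\end{proof}

\section{Exact Correction}\label{sec:corr}
The following proposition takes the place of a Nash--Moser theorem. It either removes a small length error, or moves it to a region where the length is still far from one.

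\begin{proposition}\label{prop:corr}
For $\kappa,M>0$ there is $\delta=\delta(\kappa,M)\in(0,1/10)$ with the following property. Let $X\in\mathcal X$ satisfy $\nd(X)\ge\kappa$ and $\|X\|_{C^2}\le M$. Let $f\in C_c^\infty(\Ba_\delta)$, and suppose that $\|X\|_{C^k}+\|f\|_{C^k}\le M_k$ for all $k$. Then for $0<\eps\le\eps_0$ there are a smooth potential $B$ and a smooth function $g$, both supported in $\Ba_3$, such that
\begin{gather*}
|X+\curl B|^2=|X|^2+\eps f+g,\qquad\|B\|_{C^k}+\|g\|_{C^k}\le C_k\eps,\\
\big|1-|X|^2\big|\ge\kappa/4\quad\text{on }\supp g .
\end{gather*}
The constants $\eps_0>0$ and $C_k$ depend only on $\kappa$, $M$ and $(M_k)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The cutoff.} Let $x_*\in S_X$ be a point at which $\nd(X)$ is attained. After a rotation about the $x_3$-axis, $x_*=(t_*,0,z_*)$ with $0\le t_*\le1$. Then $x_*$ lies on the integral curve of $H=H_X$ through $0$.

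The integral curves of $H$ are graphs over the $x_1$-axis with slope at most $1/3$. For $|t|<2$ and $y\in\R^2$ with $|y|<1$, let $\Theta(t,y)$ be the point with $x_1=t$ on the curve through $(0,y)$. Then $\Theta$ is a diffeomorphism onto an open subset of $\Ba_3$, with Lipschitz constant $C(M)$. Define $\zeta\in C_c^\infty(\Ba_3)$ by $\zeta(\Theta(t,y))=\zeta_1(t)\zeta_2(y)$, where
\begin{gather*}
\zeta_1=1\text{ on }[-3\delta,t_*+\delta],\qquad\supp\zeta_1\subset(-4\delta,t_*+2\delta),\\
\zeta_2=1\text{ on }\{|y|\le2\delta\},\qquad\supp\zeta_2\subset\{|y|<3\delta\}.
\end{gather*}
We choose $\zeta_1,\zeta_2$ with derivative bounds depending only on $\delta$. Note that $\zeta=1$ on $\Ba_\delta$.

We work in the model domain $\Omega$ with phase $\varphi=x_1+2\delta$. In $\Omega$, the function $H\zeta$ is supported in a ball of radius $C(M)\delta$ about $x_*$. Fix $\delta=\delta(\kappa,M)$ so small that one of the following holds on the whole of this ball:
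\[
\text{(a)}\quad|q_X|\ge\kappa/4,\qquad\qquad\text{(b)}\quad\big|1-|X|^2\big|\ge\kappa/4 .
\]

\textbf{Step 2: The potential.} On $\Omega$ we look for $B$ in the form $B=w\zeta^3A$, where
\[
A=\zeta\e_2-\frac{4H\zeta}{q_X}X\quad\text{in case (a)},\qquad A=\zeta\e_2\quad\text{in case (b)}.
\]
The quotient is extended by zero outside $\supp H\zeta$. In both cases
\[
\curl B=\zeta^2\mathcal Lw,\qquad\mathcal Lw=\zeta\curl(wA)+3w\nabla\zeta\times A .
\]
By \eqref{eq:identities}, in case (a) we have
\[
X\cdot\curl B=H(w\zeta^4)-wH(\zeta^4)=\zeta^4Hw,
\]
and we put $g=0$. In case (b) we have $X\cdot\curl B=\zeta^4Hw+wH(\zeta^4)$, and we put $g=2wH(\zeta^4)$. In either case
\[
|X+\curl B|^2=|X|^2+\zeta^4\big(2Hw+|\mathcal Lw|^2\big)+g .
\]
Let $w$ be the solution of \eqref{eq:cauchy}. Since $\zeta^4f=f$, the required identity holds on $\Omega$. By Lemma \ref{lem:cauchy}(i) we have $w=0$ for $x_1\le-\delta$, so $B$ and $g$ extend smoothly by zero to $\Ba_5$. The estimates follow from Lemma \ref{lem:cauchy}(ii) with $\Lambda=1$.
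\end{proof}

To use this proposition repeatedly we must keep $\nd$ positive. The point of the next lemma is that the vanishing of $\nd$ can be expressed without derivatives of $X$.

\begin{lemma}\label{lem:frobenius}
Let $X\in\mathcal X$. Then $\nd(X)=0$ if and only if there is $z\in C^1(\mathbb D)$ with $z(0)=0$ such that
\begin{equation}\label{eq:leaf}
\nabla z(v)=G_X(v,z(v)),\qquad|X(v,z(v))|=1\qquad\text{for all }v\in\mathbb D .
\end{equation}
In this case $z=z_X$, and $\tau(X)=0$ on $S_X$.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:leaf} holds. Restricting to rays shows that $z=z_X$. So $X$ is normal to the smooth surface $S_X$, and Stokes' theorem gives $q_X=0$ on $S_X$. The tangential derivatives of $q_X$ then vanish as well. Hence $\nd(X)=0$ and $\tau(X)=0$ on $S_X$.

For the converse we follow the usual proof of the Frobenius theorem. Suppose that $\nd(X)=0$, and parametrize $S_X$ by $\Theta(s,\omega)$, where $(s,\omega)$ are polar coordinates on $\mathbb D$. Both $\Theta_s$ and $\curl X$ are orthogonal to $X$ along $S_X$. Thus $\curl X\times\Theta_s=cX$ for a smooth function $c$. The function $u=X\cdot\Theta_\omega$ vanishes at $s=0$ and satisfies
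\[
\p_su=\p_s(X\cdot\Theta_\omega)-\p_\omega(X\cdot\Theta_s)=(\curl X\times\Theta_s)\cdot\Theta_\omega=cu .
\]
So $u=0$ and $X$ is normal to $S_X$. Hence $z_X$ satisfies \eqref{eq:leaf}.
\end{proof}

We call a subset of $\mathcal X$ \emph{bounded} if it is bounded in every $C^k$. Its closure in $C^\infty$ is then compact.

\begin{lemma}\label{lem:stable}
Let $\mathcal A\subset\mathcal X$ be bounded, with $\inf_{\mathcal A}\nd>0$. There is $\eps_*>0$, depending only on $\mathcal A$, with the following property. Let $\mathcal A'\subset\mathcal X$ be bounded, and suppose that for each $X'\in\mathcal A'$ there is $X\in\mathcal A$ such that
\begin{equation}\label{eq:alternative}
\text{at every point of }\Ba_5,\qquad|X'-X|\le\eps_*\quad\text{or}\quad\tau(X')\ge1 .
\end{equation}
Then $\inf_{\mathcal A'}\nd>0$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:alternative} passes to $C^2$ limits, and $\nd$ is continuous. So we may assume that $\mathcal A$ and $\mathcal A'$ are compact. It then suffices to find $\eps_*$ such that \eqref{eq:alternative}, with $X\in\mathcal A$ and $X'\in\mathcal X$, implies $\nd(X')>0$.

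If there is none, we find pairs $X_n,X_n'$ which satisfy \eqref{eq:alternative} with $\eps_*=1/n$, and such that $\nd(X_n')=0$. Let $z_n=z_{X_n'}$. By Lemma \ref{lem:frobenius}, $\tau(X_n')=0$ on the graph of $z_n$. Therefore $|X_n'-X_n|\le1/n$ on this graph. Since $|\nabla z_n|\le1/3$, along a subsequence $z_n\to z$ uniformly and $X_n\to X\in\mathcal A$. Then $X_n'(v,z_n(v))\to X(v,z(v))$ uniformly. Passing to the limit in \eqref{eq:leaf} shows that $z$ is $C^1$ and satisfies \eqref{eq:leaf} for $X$. Thus $\nd(X)=0$, a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
Let $F$ be as in Theorem \ref{thm:h}, and set $\eta=2^{-J}\gamma/J$. Take $X_0$, $\rho_0$ and $E_c$ from Proposition \ref{prop:short}. Apply Lemma \ref{lem:cover} to $X_0$ and $E_c$. The resulting charts, and the functions $\beta_j$, are fixed from now on. Since $1-\eta^2\le|X_0|\le1$, we have
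\begin{equation}\label{eq:start}
|\widehat{(X_0)}_i-\e_3|\le\tfrac1{10}\quad\text{on }\Omega_i,\text{ for all }i\in I.
\end{equation}

The \emph{windows} of a field $X$ on $N$ are the fields
\[
\Ba_5\ni z\mapsto\widehat X_i(x+z/50),\qquad i\in I,\quad x\in\Gamma(\Omega_i).
\]
If $X$ is controlled and $|\widehat X_i-\e_3|\le1/4$ for all $i$, they form a bounded subset $\mathcal A(X)$ of $\mathcal X$. We call $X$ \emph{nondegenerate} if $\inf_{\mathcal A(X)}\nd>0$.

The field $X_0$ is nondegenerate. Indeed, Proposition \ref{prop:short}(ii) gives $\kappa_0>0$ such that $(1-|W|^2)^{1/2}+\tau(W)\ge\kappa_0$ on $\Ba_5$ for every window $W$. The same then holds for every $W$ in the compact closure of $\mathcal A(X_0)$. By Lemma \ref{lem:frobenius}, $\nd$ has no zero on this closure.

\begin{proposition}[Step]\label{prop:step}
Let $X$ and $\rho$ be controlled, with
\[
|X|^2+\rho^2=1,\qquad0\le\rho\le\gamma,\qquad|\widehat X_i-\e_3|\le\tfrac15\quad\text{for all }i\in I.
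\]
Suppose that $X$ is nondegenerate, and let $1\le j\le J$. Then there are an admissible potential $B$ and a controlled function $\rho'$ such that $X'=X+\curl B$ is nondegenerate and
\begin{equation}\label{eq:step}
|X'|^2+\rho'^2=1,\qquad0\le\rho'\le2\rho\cos\beta_j,\qquad|X'-X|\le3\rho+\frac1{40J}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\kappa,M>0$ such that all windows of $X$ have $\nd\ge2\kappa$ and $C^2$ norm at most $M-1$. Let $\delta=\delta(\kappa,M)$ be as in Proposition \ref{prop:corr}. In Steps 1 and 2 we work in one chart $i\in I_j$ and omit the hats. All constants, and all lower bounds on $\lambda$, are independent of $i$.

\textbf{Step 1: Perturbation.} Apply Proposition \ref{prop:pert} with $\mu=\rho\sin\beta$ to obtain $X_\lambda$ and $h_\lambda$. Take a maximal $\delta/200$-separated set $y_1,\dots,y_n$ in $\Gamma(\Omega_i)$. The number $n$ is bounded in terms of $\delta$. With a partition of unity we write
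\[
h_\lambda=\sum_{l=1}^nh_l,\qquad\supp h_l\subset\Ba_{\delta/50}(y_l),\qquad\|h_l\|_{C^k}\le C_k/\lambda .
\]

\textbf{Step 2: Correction.} Starting from $Z_0=X_\lambda$, we construct fields $Z_1,\dots,Z_n$ with
\begin{equation}\label{eq:close}
\|Z_l-X\|_{C^k(\Omega_i\setminus\Ba_2)}\le C_k/\lambda\quad\text{for all }k .
\end{equation}
For $l=0$ this is Proposition \ref{prop:pert}(ii). Suppose that it holds for $l-1$. By \eqref{eq:ncont}, for large $\lambda$ the field $Z_{l-1}(y_l+\cdot/50)$ lies in $\mathcal X$, has $C^2$ norm at most $M$, and has $\nd\ge\kappa$. Apply Proposition \ref{prop:corr} to it with $\eps=1/\lambda$ and $f=-\lambda h_l(y_l+\cdot/50)$. After scaling back we obtain
\[
Z_l=Z_{l-1}+\curl B_l,\qquad|Z_l|^2=|Z_{l-1}|^2-h_l+g_l .
\]
Here $B_l$ and $g_l$ are supported in $\Ba_{1/10}(y_l)\subset\Omega_i\setminus\overline\Ba_2$ and are $O(1/\lambda)$ in every $C^k$. This proves \eqref{eq:close} for $l$. Moreover $|1-|Z_{l-1}|^2|\ge\kappa/4$ on $\supp g_l$, so $\rho^2\ge\kappa/8$ there if $\lambda$ is large.

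\textbf{Step 3: The new length.} The potentials $B_\lambda+\sum_lB_l$ in the charts $i\in I_j$ form an admissible potential $B$. Likewise the functions $\sum_lg_l$ form a controlled function $g=O(1/\lambda)$. Writing now $\mu=\rho\sin\beta_j$, we have on $N$
\begin{equation}\label{eq:newlength}
1-|X'|^2=\rho^2\cos^2\beta_j-g,\qquad|X'-X|\le3\mu+C/\lambda .
\end{equation}
On $\supp g$ we have $\beta_j=0$ and $\rho^2\ge\kappa/8$. For large $\lambda$ the function
\[
\rho'=\rho\cos\beta_j\,\sqrt{1-g/\rho^2},
\]
with $g/\rho^2$ extended by zero, is therefore controlled, and \eqref{eq:step} holds. In particular $|\widehat X_i'-\e_3|\le1/4$ for all $i\in I$.

\textbf{Step 4: Nondegeneracy.} Let $\eps_*$ be given by Lemma \ref{lem:stable} for $\mathcal A(X)$. It does not depend on $\lambda$. Where $\mu\le\eps_*/6$, \eqref{eq:newlength} gives $|X'-X|\le\eps_*$ for large $\lambda$. A point with $\mu\ge\eps_*/6$ lies in $\Phi_i(\Ba_2)$ for some $i\in I_j$, where $X'$ coincides with $X_\lambda$. By Proposition \ref{prop:pert}(iii), $\tau_\sigma(X')\to\infty$ uniformly on the set of such points as $\lambda\to\infty$. Every window has scale comparable to $\sigma$. So for one large $\lambda$, corresponding windows of $X$ and $X'$ satisfy \eqref{eq:alternative}. For this fixed $\lambda$ the set $\mathcal A(X')$ is bounded, and Lemma \ref{lem:stable} shows that $X'$ is nondegenerate.
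\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:h}]
Starting from $(X_0,\rho_0)$, apply Proposition \ref{prop:step} for $j=1,\dots,J$ to obtain pairs $(X_j,\rho_j)$. By induction,
\[
\rho_j\le2^j\rho_0\prod_{k\le j}\cos\beta_k\le\frac\gamma J,\qquad|X_j-X_0|\le j\Big(\frac{3\gamma}J+\frac1{40J}\Big)\le\frac1{20}.
\]
Together with \eqref{eq:start}, this shows that the proposition applies at every step.

We have $\rho_0=0$ on $N\cap E_c$, so \eqref{eq:product} gives $\rho_J=0$ on $N$. Thus $X=X_J$ has unit length. It is the curl of an admissible potential. Hence it is smooth, tangent and divergence-free, and it satisfies \eqref{eq:rate}. Since $|X-X_0|\le1/20$, it is homotopic to $X_0$ and therefore to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:h} it suffices to find a continuous tangent field $F:N\to\mathbb S^2$. We use obstruction theory \cite[Part III]{Steenrod}. Recall that $H^n(W,\p W;\mathbb Z)=0$ for a connected noncompact $n$-manifold $W$.

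Orient each component of $E$, and let $F$ be its unit tangent there. For a face $S$, attach the adjacent components of $E$ to $S\setminus\Sigma$, once for each side from which $S$ approaches them. This gives a connected oriented surface $\widehat S$ with boundary. The only obstruction to extending $F$ to a unit tangent field on $\widehat S$ is the relative Euler class in $H^2(\widehat S,\p\widehat S;\mathbb Z)$. If $\overline S$ meets $\Sigma$, then $\widehat S$ is noncompact and this group is zero. Otherwise $\widehat S$ is compact and $F$ is tangent to its boundary. By the Poincar\'e--Hopf theorem the obstruction is then $\chi(S)$, which vanishes by \eqref{eq:euler}. So $F$ extends to $\p N=\p U\setminus\Sigma$.

The set $N$ is a connected $3$-manifold with boundary $\p N$. The only obstruction to extending $F$ to a map $N\to\mathbb S^2$ lies in $H^3(N,\p N;\mathbb Z)$, which is zero if $\Sigma\ne\emptyset$. If $\Sigma=\emptyset$, the obstruction is the total degree of $F:\p U\to\mathbb S^2$. In that case a partition of unity gives a continuous field $n$ on $\p U$ with $n\cdot\nu>0$, where at edge points we require this for both normals. Since $n$ is nowhere parallel to $F$, both $F$ and $-F$ are homotopic to $n/|n|$ as maps into $\mathbb S^2$. The antipodal map has degree $-1$, so the degree of $F$ is zero.

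Finally, \eqref{eq:rate} with $k=1$ gives $DX\in L^s(U)$ for $s<3$.
\end{proof}

\section{Sharpness}\label{sec:sharp}
The following restrictions hold for all tangent unit fields, whether divergence-free or not.

\begin{proposition}
Let $\Sigma\subset\p U$ be a finite set containing the corners, and let $X\in C^1(N;\mathbb S^2)$ be tangent. Then \eqref{eq:euler} holds. Suppose moreover that $p\in\Sigma$ is a face point at which $X|_{\p U}$ has nonzero index, or that $U$ is a convex polyhedron with vertex $p$. Then
\[
\limsup_{x\to p}|x-p|\,|DX(x)|>0\qquad\text{and}\qquad DX\notin L^3(U).
\]
\end{proposition}

\begin{proof}
The first claim is the Poincar\'e--Hopf theorem on the compact surfaces $\widehat S$.

For the second, let $\Psi$ be a conical chart at $p$. The section $\omega=K\cap\mathbb S^2$ is a hemisphere or a convex spherical polygon. The oscillation of $X(\Psi(r\,\cdot))$ over $\overline\omega$ is bounded below as $r\to0$. Otherwise, along a sequence of radii, these maps would converge uniformly to a constant unit vector. In the first case the index would then be zero. In the second case the vector would be orthogonal to three linearly independent normals.

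Morrey's inequality on the two-dimensional domain $\omega$ now gives $c>0$ with
\[
r^3\int_\omega|DX(\Psi(r\xi))|^3\,d\xi\ge c\quad\text{for all small }r .
\]
This proves the pointwise statement. Dividing by $r$ and integrating in $r$ shows that $DX\notin L^3(U)$.
\end{proof}

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AHA} A.~S. Arrott, B.~Heinrich, and A.~Aharoni. Point singularities and magnetization reversal in ideally soft ferromagnetic cylinders. \emph{IEEE Trans. Magn.}, 15:1228--1235, 1979.

\bibitem{BDP} V.~Bonnaillie-No\"el, M.~Dauge, and N.~Popoff. Ground energy of the magnetic Laplacian in polyhedral bodies. arXiv:1309.5320, 2013.

\bibitem{CDS} S.~Conti, C.~De Lellis, and L.~Sz\'ekelyhidi. $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings. In \emph{Nonlinear Partial Differential Equations}, Abel Symp. 7, pages 83--116. Springer, 2012.

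\bibitem{CL} J.-M. Coron and P.~Lissy. Local null controllability of the three-dimensional Navier--Stokes system with a distributed control having two vanishing components. \emph{Invent. Math.}, 198:833--880, 2014.

\bibitem{Dauge} M.~Dauge. \emph{Elliptic Boundary Value Problems on Corner Domains}. Lecture Notes in Math. 1341. Springer, 1988.

\bibitem{Evans} L.~C. Evans. \emph{Partial Differential Equations}. American Mathematical Society, second edition, 2010.

\bibitem{Gromov} M.~Gromov. \emph{Partial Differential Relations}. Springer, 1986.

\bibitem{HS} A.~Hubert and R.~Sch\"afer. \emph{Magnetic Domains: The Analysis of Magnetic Microstructures}. Springer, 1998.

\bibitem{Kuiper} N.~H. Kuiper. On $C^1$-isometric imbeddings I, II. \emph{Indag. Math.}, 17:545--556, 683--689, 1955.

\bibitem{Mallet} A.~Mallet. On the smoothness of three-dimensional spherically polarized Alfv\'en waves. arXiv:2612.04881, 2026.

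\bibitem{Nash} J.~Nash. The imbedding problem for Riemannian manifolds. \emph{Ann. of Math.}, 63:20--63, 1956.

\bibitem{RZ} J.~M. Robbins and M.~Zyskin. Classification of unit-vector fields in convex polyhedra with tangent boundary conditions. arXiv:math-ph/0402025, 2004.

\bibitem{Steenrod} N.~Steenrod. \emph{The Topology of Fibre Bundles}. Princeton University Press, 1951.

\bibitem{SZ} L.~Sz\'ekelyhidi and D.~Ziener. Magnetic vector fields with isolated singularities. arXiv:2611.32243, 2026.

\bibitem{TV} A.~Tenerani and M.~Velli. Three dimensional, spherically polarized magnetic fields. arXiv:2605.04285, 2026.

\bibitem{vdB} H.~A.~M. van den Berg. Self-consistent domain theory in soft-ferromagnetic media. II. Basic domain structures in thin-film objects. \emph{J. Appl. Phys.}, 60:1104--1113, 1986.

\end{thebibliography}
}

\end{document}
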